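\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\uG}{\underline{G}}
\newcommand{\uR}{\underline{R}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\PerfMatch}{PerfMatch}
\DeclareMathOperator{\Holant}{Holant}

\title{Basis Collapse for Holographic Algorithms, One Bit at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A holographic algorithm on domain size $k$ encodes each of $k$ colors by a
vector on $\ell$ bits and then counts perfect matchings in a planar graph.
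Chen, and independently Xia, showed that in the presence of a full-rank
generator the basis size $\ell$ can be lowered to $\lfloor\log_2k\rfloor$,
as Cai and Fu had conjectured. We give a short proof. Its one substantial step
is that if the $2^\ell$ rows of a matchgate matrix are linearly dependent, then
one output bit can be dropped and afterwards restored by a matchgate. The
restoring matchgate is read off from the matchgate identities. The argument
needs no canonical form, no group property and no case distinction on $k$, and
the fact that matchgate ranks are powers of two comes out as a corollary.
\end{abstract}

\section{Introduction}

\subsection{Matchgates and Holographic Algorithms}

Weighted perfect matchings of a planar graph can be counted in polynomial time
by the method of Fisher, Kasteleyn and Temperley \cite{kasteleyn,tf}. Valiant's
holographic algorithms \cite{valiant} bring other counting problems within
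reach of this method. Each local constraint is implemented by a planar graph
fragment, called a matchgate, after a linear change of basis. When the
variables take $k$ values and each is carried by $\ell$ wires, the basis is a
$2^\ell\times k$ matrix. The problem fixes the \emph{domain size} $k$, whereas
the designer chooses the \emph{basis size} $\ell$. A collapse theorem says that
nothing is gained by choosing $\ell$ large.

\subsection{Basis Collapse Theorems}

Cai and Lu \cite{cailu} proved that size $1$ suffices for $k=2$ when some
generator is non-degenerate. Fu and Yang \cite{fuyang} treated bases of rank
$2$, and Cai and Fu \cite{caifu} treated $k=3,4$ under a full-rank hypothesis.
The bound $\lfloor\log_2k\rfloor$ for all $k$ is due to Chen \cite{chen} and
Xia \cite{xia}.

Chen first shows, by a joint induction on wedge products of columns, that a
matchgate matrix has rank a power of two and contains a full-rank ``cluster''
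submatrix. He then builds a matchgate right inverse by adapting an elimination
procedure of Li and Xia \cite{lixia}. A separate reduction handles domain sizes
that are not powers of two. Xia's proof is the simplest we know of. It
represents a normalized matchgate by the Pfaffians of a weighted graph,
introduces five kinds of elementary transformations, determines how they act on
that graph, and uses them to reach a canonical form. Xia also obtains collapse
under other hypotheses. Recently Liu and Meng \cite{liumeng} showed that some
hypothesis is necessary: if each signature must be replaced by one fixed
signature, then already for $k=3$ no bound on the basis size holds in general.

\subsection{Our Results and Techniques}

We reprove the main theorem of \cite{chen}, making explicit what is meant by a
simulation. Here $\uG(t)$ is the standard signature of a generator $G$, written
as a matrix whose rows are indexed by the $t$-th port; see
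Section~\ref{sec:prelims}.

\begin{thm}[Basis Collapse]\label{thm:main}
Let $K=\lfloor\log_2k\rfloor$. A holographic algorithm on domain size $k$ that
uses a signature of full rank can be simulated with basis size $K$. More
precisely, consider any holographic algorithm on domain size $k$, with basis
$M$.
\begin{enumerate}
\item[(a)] Suppose that $\rank\uG(t)=\rank M$ for some generator $G$ and port
$t$, as is the case when $\rank M=k$ and $G$ has full rank. Then all signatures
of the algorithm are simultaneously realizable over one basis of size $K$.
\item[(b)] With no assumption on ranks, each matchgrid of the algorithm can be
turned into a matchgrid over a fixed $2^K\times k$ basis, with the same pattern
of connections and the same Holant. The replacement for a generator depends
only on that generator. The replacement for a recognizer depends only on that
recognizer and the generator ports wired to it.
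\end{enumerate}
\end{thm}

Part (a) is the form of the conclusion obtained in \cite{chen}. The last step
there takes a full-rank generator over a basis of rank $k$, and a basis of
smaller rank is first handled by passing to a domain of size $\rank M$. The
hypothesis of (a) says exactly that some generator has full rank on that
smaller domain. The wording of Chen's theorem also admits two further cases:
the full-rank signature may be a recognizer, or it may be a generator that
loses too much rank under a rank-deficient basis. Part (b) covers both. In
neither case can one insist on keeping the same signatures
(Example~\ref{ex:sharp}).

Both parts follow at once from the next statement.

\begin{thm}[Compression]\label{thm:compress}
Let $K\ge0$, and let $A$ be a matchgate matrix with $2^\ell$ rows and
$\rank A<2^{K+1}$. There are matchgate matrices $P\in\C^{2^K\times2^\ell}$ and
$T\in\C^{2^\ell\times2^K}$ with $TPA=A$.
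\end{thm}

In substance this is known from \cite{chen,xia}, and so is the use of such a
pair $P,T$ to shrink a basis, which appears already in \cite{caifu}. Our
contribution is the proof, which removes one bit at a time. If the columns of
$A$ do not span the whole space, the matchgate identities hand us a nonzero
linear combination $\gamma$ of signed bit flips with $\gamma A=0$. One of these
flips, $c$, suitably chosen, satisfies $\gamma c+c\gamma=I$, and therefore
\[
A=\gamma\,c\,A .
\]
Now $c$ reads only those rows of $A$ in which one particular bit has one
particular value, and $\gamma$ and $c$ are matchgates. So that bit is
redundant. The only nontrivial result we import for this argument is that
matchgates satisfy the matchgate identities. We do not need the converse.

The ingredients have a history. The signed bit flips are the fermionic
operators of Jordan and Wigner \cite{jw}, whose connection with matchgates is
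developed in \cite{knill}. Annihilators of this kind are basic to the theory of
pure spinors \cite{chevalley}, which was linked to holographic algorithms in
\cite{lmn}. Bravyi \cite[Sections~3.2--3.3]{bravyi} wrote the matchgate
identities in operator form and applied linear functionals to one tensor factor
in order to show that a matchgate tensor is Gaussian. We apply the same device
to the column space of a matrix. Liu and Meng \cite{liumeng} use common
annihilators of pure spinors to obtain collapse results on domain size $3$.

\subsection{Organization}

Section~\ref{sec:prelims} fixes definitions. Section~\ref{sec:mgi} introduces
the signed bit flips and restates the matchgate identities in terms of them.
Section~\ref{sec:compress} proves Theorem~\ref{thm:compress}, and
Section~\ref{sec:collapse} deduces Theorem~\ref{thm:main}.
Appendix~\ref{app:cross} recalls the standard crossover gadget.

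\section{Preliminaries}\label{sec:prelims}

\subsection{Background}

For a bitstring $\sigma$, let $\wt(\sigma)$ be its Hamming weight, let
$\sigma\oplus e_j$ be $\sigma$ with bit $j$ flipped, and put
$s_j(\sigma)=\sigma_1+\dots+\sigma_{j-1}$. Let $w_0=(1,0)^\tp$ and
$w_1=(0,1)^\tp$. We write $\col A$ for the column space of $A$. For a graph
with complex edge weights, $\PerfMatch$ is the sum over all perfect matchings
of the product of their edge weights.

\begin{defn}
A \emph{matchgate} is a weighted graph drawn without crossings in a disc, with
distinct \emph{external nodes} $x_1,\dots,x_m,y_\ell,\dots,y_1$ in
counterclockwise order on the boundary. The $x_h$ are its inputs and the $y_j$
its outputs. Its \emph{standard signature} is the $2^\ell\times2^m$ matrix
whose entry in row $\sigma$ and column $\zeta$ is $\PerfMatch$ of the graph
left after deleting all $y_j$ with $\sigma_j=1$ and all $x_h$ with $\zeta_h=1$.
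Such a matrix is a \emph{matchgate matrix}. A matchgate is a \emph{generator}
if $m=0$ and a \emph{recognizer} if $\ell=0$.
\end{defn}

A perfect matching covers an even number of vertices, so
$\wt(\sigma)+\wt(\zeta)$ has the same parity at all nonzero entries. This is
the \emph{parity condition}.

\begin{lem}\label{lem:closure}
Products, Kronecker products and transposes of matchgate matrices are matchgate
matrices. So are $I_2$, $w_0$, $w_1$ and the zero matrices of size
$2^\ell\times2^m$.
\end{lem}

\begin{proof}
For the three operations, respectively join outputs to inputs by edges of
weight $1$, stack the two graphs, and reflect the graph. A single edge of
weight $1$ gives $I_2$. An output with one pendant edge of weight $1$ gives
$w_0$, and an isolated output gives $w_1$. An isolated internal vertex makes
every entry zero.
\end{proof}

\begin{defn}
A \emph{basis} of size $\ell$ on domain size $k$ is a $2^\ell\times k$ matrix
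$M$. Divide the external nodes of a generator or recognizer into $n$
consecutive blocks of $\ell$ nodes, called \emph{ports}. A column vector $G$ of
dimension $k^n$ is a \emph{generator signature realizable over $M$} if
$\uG=M^{\otimes n}G$ is the standard signature of a generator. A row vector $R$
is a \emph{recognizer signature realizable over $M$} if $R=\uR M^{\otimes n}$
for the standard signature $\uR$ of some recognizer. Signatures realizable over
a common basis are \emph{simultaneously realizable}.
\end{defn}

A \emph{matchgrid} $\Omega$ is a planar arrangement of generators and
recognizers in which the generator ports are paired with the recognizer ports,
each pair being joined by $\ell$ parallel edges of weight $1$. The number
$\Holant(\Omega)$ is the contraction of the signatures $G$ and $R$ along these
pairs. Moving each copy of $M$ from the recognizer to the generator shows that
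it equals the contraction of the standard signatures, which is
$\PerfMatch(\Omega)$. This is Valiant's Holant theorem \cite{valiant}. A
\emph{holographic algorithm} expresses each instance of its problem as the
Holant of a matchgrid over a fixed basis.

\subsection{Matrix Form of Signatures}

For a signature $G$ with $n$ ports, $G(t)$ denotes the $k\times k^{n-1}$ matrix
whose rows are indexed by port $t$ and whose columns are indexed by the other
ports. A generator or recognizer signature has \emph{full rank} if one of these
matrices has rank $k$. Define the $2^\ell\times2^{(n-1)\ell}$ matrix $\uG(t)$
in the same way. Up to the order of its columns it is a matchgate matrix,
because we may declare all external nodes outside port $t$ to be inputs. From
$\uG=M^{\otimes n}G$ we get
\begin{equation}\label{eq:flat}
\uG(t)=M\,G(t)\,(M^\tp)^{\otimes(n-1)}.
\end{equation}
Hence $\col\uG(t)\subseteq\col M$ and $\rank\uG(t)\le k$. If $M$ and $G(t)$
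both have rank $k$, then so does $\uG(t)$, since $M$ is injective and the other
two factors are surjective.

\section{Matchgate Identities and Signed Bit Flips}\label{sec:mgi}

\subsection{Signed Bit Flips}

Fix $\ell\ge1$, and put $Z=\operatorname{diag}(1,-1)$ and
$E_b=w_bw_{1-b}^\tp$. For $1\le j\le\ell$ and $b\in\{0,1\}$, the \emph{signed
bit flip} $c_{j,b}$ is the matrix
\[
c_{j,b}=Z^{\otimes(j-1)}\otimes E_b\otimes I_2^{\otimes(\ell-j)},
\qquad\text{so that}\qquad
(c_{j,b}v)^\sigma=
\begin{cases}
(-1)^{s_j(\sigma)}\,v^{\sigma\oplus e_j}&\text{if }\sigma_j=b,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lem}\label{lem:flips}
\begin{enumerate}
\item[(i)] $c_{j,b}c_{i,a}+c_{i,a}c_{j,b}$ equals $I$ if $(j,b)=(i,1-a)$, and
equals $0$ otherwise.
\item[(ii)] The only subspaces of $\C^{2^\ell}$ invariant under all $c_{j,b}$
are $0$ and $\C^{2^\ell}$.
\item[(iii)] Every linear combination $\sum_{j,b}\lambda_{j,b}c_{j,b}$ is a
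matchgate matrix.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This follows from $ZE_b=-E_bZ$, $E_b^2=0$ and $E_0E_1+E_1E_0=I_2$.

(ii) The matrix $c_{j,b}c_{j,1-b}$ projects onto the coordinates with
$\sigma_j=b$, and products of these project onto any single coordinate. So a
nonzero invariant subspace contains a coordinate vector. Flipping bits then
produces all the others.

(iii) Place $x_1,\dots,x_\ell,y_\ell,\dots,y_1$ and one internal vertex $z$ on
a circle in this order. For each $j$ draw three chords: a \emph{rung} $x_jy_j$
of weight $1$, a \emph{spoke} $zy_j$ of weight $(-1)^{j-1}\lambda_{j,0}$, and a
spoke $zx_j$ of weight $(-1)^{j-1}\lambda_{j,1}$. The only crossings are those
of a spoke at level $j$ with the rungs at levels $h<j$. Replace them by
crossover gadgets, so that each crossing of two matched edges contributes a
factor $-1$ (Appendix~\ref{app:cross}).

Consider the entry in row $\sigma$ and column $\zeta$. A perfect matching uses
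exactly one spoke, say at level $j$, and the other end of rung $j$ must have
been deleted. Every other rung is either used or has both ends deleted. Thus
$\zeta=\sigma\oplus e_j$, and the matching is then unique. Its spoke has weight
$(-1)^{j-1}\lambda_{j,\sigma_j}$ and crosses $j-1-s_j(\sigma)$ used rungs. The
entry is therefore $(-1)^{s_j(\sigma)}\lambda_{j,\sigma_j}$ if
$\zeta=\sigma\oplus e_j$, and $0$ if there is no such $j$.
\end{proof}

\subsection{Matchgate Identities and Column Spaces}

\begin{thm}[Matchgate identities; Theorem 2.1 of \cite{caigoren}]\label{thm:mgi}
Number the $N$ external nodes of a matchgate clockwise. For
$\alpha\in\{0,1\}^N$, let $\Gamma^\alpha$ be $\PerfMatch$ of the graph with the
nodes indicated by $\alpha$ deleted. Then for all $\alpha,\beta\in\{0,1\}^N$,
\begin{equation}\label{eq:mgi}
\sum_{j:\,\alpha_j\ne\beta_j}(-1)^{s_j(\alpha)+s_j(\beta)}\,
\Gamma^{\alpha\oplus e_j}\,\Gamma^{\beta\oplus e_j}=0 .
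\end{equation}
\end{thm}

In \cite{caigoren} the $i$-th position at which $\alpha$ and $\beta$ differ
carries the sign $(-1)^i$. This is the sign in \eqref{eq:mgi}, up to an overall
factor $-1$.

\begin{lem}\label{lem:columns}
Let $A$ be a matchgate matrix with $2^\ell$ rows, and let $U=\col A$. For any
two columns $u,v$ of $A$,
\begin{equation}\label{eq:columns}
\sum_{j,b}c_{j,b}u\otimes c_{j,1-b}v\ \in\ U\otimes U .
\end{equation}
\end{lem}

\begin{proof}
Number the external nodes $y_1,\dots,y_\ell,x_m,\dots,x_1$. Apply
\eqref{eq:mgi} with $\alpha$ indexing the entry $u^\sigma$ and $\beta$ indexing
the entry $v^\tau$. The terms with $j\le\ell$ add up to the $(\sigma,\tau)$
coordinate of the tensor in \eqref{eq:columns}. Each remaining term comes from
an input at which the indices of $u$ and $v$ differ, and has the form
\[
\pm\,(-1)^{\wt(\sigma)}\tilde u^{\sigma}\cdot(-1)^{\wt(\tau)}\tilde v^{\tau}.
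\]
Here $\tilde u,\tilde v$ are the columns of $A$ obtained by flipping that input,
and the leading sign does not depend on $\sigma,\tau$. By the parity condition,
$(-1)^{\wt(\sigma)}$ is constant on the support of any one column. So the
tensor in \eqref{eq:columns} is a signed sum of the tensors
$\tilde u\otimes\tilde v$.
\end{proof}

\section{Compression and Rigidity}\label{sec:compress}

\begin{lem}[Removing one bit]\label{lem:onebit}
Let $A$ be a matchgate matrix with $2^\ell$ rows, where $\ell\ge1$ and
$\rank A<2^\ell$. There are matchgate matrices
$P\in\C^{2^{\ell-1}\times2^\ell}$ and $T\in\C^{2^\ell\times2^{\ell-1}}$ with
$TPA=A$.
\end{lem}

\begin{proof}
If $A=0$, take $P$ and $T$ to be zero. Otherwise $U=\col A$ is a proper nonzero
subspace. By Lemma~\ref{lem:flips}(ii), there are a column $u$ of $A$ and a
flip $c=c_{i,a}$ with $cu\notin U$. Choose a linear functional $\varphi$ that
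vanishes on $U$ and has $\varphi(cu)=1$, and put
\[
\gamma=\sum_{j,b}\varphi(c_{j,b}u)\,c_{j,1-b}.
\]
Applying $\varphi$ to the first factor of \eqref{eq:columns} gives $\gamma v=0$
for every column $v$, that is, $\gamma A=0$. The coefficient of $c_{i,1-a}$ in
$\gamma$ is $1$, so $\gamma c+c\gamma=I$ by Lemma~\ref{lem:flips}(i). Hence
$A=\gamma cA$.

Let $P=I_2^{\otimes(i-1)}\otimes w_{1-a}^\tp\otimes I_2^{\otimes(\ell-i)}$,
which selects the rows whose $i$-th bit is $1-a$. Since
$E_a=E_aw_{1-a}w_{1-a}^\tp$, we have $c=cP^\tp P$. Thus $T=\gamma cP^\tp$
satisfies $TPA=A$. Both $P$ and $T$ are matchgate matrices, by
Lemmas~\ref{lem:closure} and~\ref{lem:flips}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
We use induction on $\ell$. If $\ell\le K$, take
$P=I_{2^\ell}\otimes w_0^{\otimes(K-\ell)}$ and $T=P^\tp$. If $\ell>K$, then
$\rank A<2^\ell$, and Lemma~\ref{lem:onebit} gives $P_1,T_1$ with $T_1P_1A=A$.
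The matchgate matrix $P_1A$ has $2^{\ell-1}$ rows and rank less than $2^{K+1}$,
so by induction there are $P_2,T_2$ with $T_2P_2P_1A=P_1A$. Take $P=P_2P_1$ and
$T=T_1T_2$.
\end{proof}

The rank rigidity and cluster existence theorems of \cite{chen} follow for
matchgate matrices, although we will not need them.

\begin{cor}
A nonzero matchgate matrix $A$ has rank $2^r$ for some integer $r$. It has an
invertible $2^r\times2^r$ submatrix obtained by fixing all but $r$ of the row
bits and all but $r$ of the column bits.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:onebit} for as long as the rows are dependent. Each step
fixes one row bit and preserves the rank. Then do the same for the transpose.
\end{proof}

\section{Collapse Theorem for All Domain Sizes}\label{sec:collapse}

\subsection{Shrinking the Basis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every generator $G$ and port $t$ we have $\rank\uG(t)\le k<2^{K+1}$. So
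Theorem~\ref{thm:compress} gives matchgate matrices $P_{G,t}$ and $T_{G,t}$,
passing through $K$ bits, such that $T_{G,t}P_{G,t}$ is the identity on
$\col\uG(t)$.

(a) Let $P,T$ be the pair belonging to the given $G$ and $t$. By
\eqref{eq:flat} and the hypothesis, $\col\uG(t)=\col M$, so $TPM=M$. Put
$M'=PM$, a basis of size $K$. For a generator signature $H$ and a recognizer
signature $R$ of the algorithm, with $n$ and $m$ ports respectively,
\[
(M')^{\otimes n}H=P^{\otimes n}\underline{H},
\qquad
R=\uR\,M^{\otimes m}=\bigl(\uR\,T^{\otimes m}\bigr)(M')^{\otimes m}.
\]
By Lemma~\ref{lem:closure}, $P^{\otimes n}\underline{H}$ and
$\uR\,T^{\otimes m}$ are standard signatures of a generator and a recognizer.
So $H$ and $R$ are realizable over $M'$.

(b) Attach $P_{G,t}$ to port $t$ of each generator $G$, and attach $T_{G,t}$ to
the recognizer port wired to it. By Lemma~\ref{lem:closure} we obtain
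generators and recognizers whose ports have $K$ nodes. In the contraction of
the standard signatures, the only change is that $T_{G,t}P_{G,t}$ now acts on
port $t$ of $\uG$. Each of these operators fixes $\uG$, so $\PerfMatch$ of the
matchgrid is unchanged. Finally, take the $2^K\times k$ basis
$M'=(I_{2^K}\mid0)$. It is surjective, so every new matchgate has a signature
over it. By the Holant theorem the two matchgrids have the same Holant.
\end{proof}

\begin{remark}
If the algorithm uses finitely many matchgates, then so does the simulation in
(b), and they can be tabulated in advance. For an infinite family the
replacement is still efficient. The sizes of the matchgates $P$ and $T$ are
bounded in terms of $\ell$ and $k$. To find them for $A=\uG(t)$, run the
construction on the $2^\ell\times2^\ell$ matrix $AA^*$, which has the same
column space. This is the matrix of a matchgate joined to its complex-conjugate
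mirror image, so its entries are planar perfect matching sums.
\end{remark}

\subsection{The Role of the Rank Hypothesis}

The next example shows that the hypothesis of (a) cannot be replaced by the
mere presence of a full-rank signature. It is a very small instance of the kind
of obstruction studied in \cite{liumeng}, where unary generators are likewise
used to read off a recognizer.

\begin{example}\label{ex:sharp}
Let $k=2$, and let $M$ have columns $w_0\otimes w_0$ and $w_1\otimes w_1$. The
unary generator signatures $G_1=(1,0)^\tp$ and $G_2=(0,1)^\tp$ are realizable
over $M$. A $4$-cycle with unit weights and two ports of two adjacent nodes
each realizes the full-rank recognizer signature
\[
R=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
Attaching $G_i$ and $G_j$ to $R$ gives a matchgrid with Holant $R_{ij}$.
Suppose that these three matchgates could be replaced by fixed matchgates with
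one node per port, preserving the four values. Their standard signatures
$g_1,g_2\in\C^2$ and $S\in\C^{2\times2}$ would satisfy $g_i^\tp Sg_j=R_{ij}$.
As $R$ is invertible, $g_1$ and $g_2$ are independent. By the parity condition
they are multiples of $w_0$ and $w_1$ in some order. Then all four entries of
$S$ are nonzero, which violates the parity condition. In particular,
$G_1,G_2,R$ are not simultaneously realizable over a basis of size $1$.

For an example with a full-rank generator, let $k=3$. Append a zero column to
$M$, and extend $G_1,G_2,R$ by zeros. Add the binary generator signature whose
matrix form is the $3\times3$ antidiagonal permutation matrix. It has full rank
and is realizable, with standard signature $w_1^{\otimes4}$. Since
$\lfloor\log_23\rfloor=1$, the same obstruction applies.
\end{example}

\appendix

\section{The Crossover Gadget}\label{app:cross}

We recall the gadget of Cai and Gorenstein \cite{caigoren} used in
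Lemma~\ref{lem:flips}(iii). Take the $2\times3$ grid graph. Give weight $-1$ to
the edge between its two middle vertices and weight $1$ to the other six edges,
and make the four corners external. By inspection, $\PerfMatch$ equals $1$ when
no corner is deleted or exactly two opposite corners are deleted. It equals
$-1$ when all four corners are deleted, and $0$ in every other case.

Given a drawing in which at most two edges pass through any crossing, put a
copy of the gadget at each crossing and attach the four loose ends to its
corners. An edge that has been cut keeps its weight on one piece, and its other
pieces get weight $1$. Once we sum over the edges inside the gadgets, a set of
pieces contributes only if it contains all or none of the pieces of each
original edge. A gadget contributes $-1$ if both of its edges are used, and $1$
otherwise. So $\PerfMatch$ of the resulting plane graph is the sum over the
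perfect matchings of the original graph of their weights, each multiplied by
$(-1)^q$, where $q$ is the number of crossings between matched edges. The same
holds after any of the original vertices are deleted.

\begin{thebibliography}{99}

\bibitem{bravyi}
S.~Bravyi. Contraction of matchgate tensor networks on non-planar graphs.
\emph{Contemporary Mathematics} 482, 2009. arXiv:0801.2989.

\bibitem{caifu}
J.-Y.~Cai and Z.~Fu. A collapse theorem for holographic algorithms with
matchgates on domain size at most 4. \emph{Information and Computation} 239,
2014. arXiv:1305.1409.

\bibitem{caigoren}
J.-Y.~Cai and A.~Gorenstein. Matchgates revisited. \emph{Theory of Computing}
10(7):167--197, 2014. arXiv:1303.6729.

\bibitem{cailu}
J.-Y.~Cai and P.~Lu. Holographic algorithms: the power of dimensionality
resolved. \emph{Theoretical Computer Science} 410, 2009.

\bibitem{chen}
S.~Chen. Basis collapse for holographic algorithms over all domain sizes.
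\emph{STOC} 2016. arXiv:1511.00778.

\bibitem{chevalley}
C.~Chevalley. \emph{The Algebraic Theory of Spinors}. Columbia University
Press, 1954.

\bibitem{fuyang}
Z.~Fu and F.~Yang. Holographic algorithms on bases of rank 2. arXiv:1303.7361,
2013.

\bibitem{jw}
P.~Jordan and E.~Wigner. \"Uber das Paulische \"Aquivalenzverbot.
\emph{Zeitschrift f\"ur Physik} 47:631--651, 1928.

\bibitem{kasteleyn}
P.~W.~Kasteleyn. Graph theory and crystal physics. In \emph{Graph Theory and
Theoretical Physics}, Academic Press, 1967.

\bibitem{knill}
E.~Knill. Fermionic linear optics and matchgates. arXiv:quant-ph/0108033, 2001.

\bibitem{lmn}
J.~M.~Landsberg, J.~Morton and S.~Norine. Holographic algorithms without
matchgates. arXiv:0904.0471, 2009.

\bibitem{lixia}
A.~Li and M.~Xia. A theory for Valiant's matchcircuits. \emph{STACS} 2008.

\bibitem{liumeng}
C.~Liu and B.~Meng. When matchgate base collapse fails: a qutrit trichotomy and
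unbounded exact width. arXiv:2610.00079, 2026.

\bibitem{tf}
H.~N.~V.~Temperley and M.~E.~Fisher. Dimer problem in statistical
mechanics---an exact result. \emph{Philosophical Magazine} 6:1061--1063, 1961.

\bibitem{valiant}
L.~G.~Valiant. Holographic algorithms. \emph{SIAM Journal on Computing}
37(5):1565--1594, 2008.

\bibitem{xia}
M.~Xia. Base collapse of holographic algorithms. \emph{STOC} 2016.
arXiv:1511.01230.

\end{thebibliography}

\end{document}
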